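\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{corollary*}{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{definition*}{Definition}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}

\begin{document}

\title{$\mathbb R$-Factorizability Need Not Be a Topological Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that if $\covM=\mathfrak c$ (in particular, under CH or Martin's axiom), then there exist two homeomorphic separable Boolean topological groups of which exactly one is $\mathbb R$-factorizable. Under the same assumption, there exist two non-$\mathbb R$-factorizable groups whose product is $\mathbb R$-factorizable as a product of spaces. This gives consistent negative answers to two questions of Reznichenko and Sipacheva. It is also proved in ZFC that a covering property characterizes the weakly Lindel\"of groups whose products with all countable groups are $\mathbb R$-factorizable. For weakly Lindel\"of groups of weight less than $\mathfrak p$, this property characterizes $\mathbb R$-factorizability itself. Consequently, the topological invariance of $\mathbb R$-factorizability for separable groups of weight $\omega_1$ is independent of ZFC.
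\end{abstract}

\maketitle

On many large topological groups, each continuous real-valued function comes from a small homomorphic image. For compact groups this goes back to Pontryagin. Tkachenko \cite{Tk1,Tk2} began the systematic study of the groups with this property, and Chapter~8 of \cite{AT} gives an account of the resulting theory.

\begin{definition*}
A topological group $G$ is \emph{$\mathbb R$-factorizable} if every continuous function $G\to\mathbb R$ is the composition of a continuous homomorphism from $G$ to a second-countable group and a continuous function on that group.
\end{definition*}

The definition involves the multiplication of $G$, but it has been unclear whether the property depends on it. For example, a Lindel\"of group is $\mathbb R$-factorizable whatever its multiplication may be. Reznichenko and Sipacheva \cite{RS} list the following among the four main problems of the theory.

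\begin{question}[{\cite[Question~4]{RS}}]
\label{q1}
Let $G$ and $H$ be homeomorphic topological groups. If $G$ is $\mathbb R$-factorizable, must $H$ be $\mathbb R$-factorizable?
\end{question}

The closest earlier result concerns squares. A product $X\times Y$ of spaces is \emph{multiplicatively $\mathbb R$-factorizable} if every continuous function on it has the form $u\circ(v\times w)$, where $v$ and $w$ are continuous maps of $X$ and $Y$ to second-countable spaces and $u$ is continuous. Theorem~D of \cite{RS} says that the group $G\times G$ is $\mathbb R$-factorizable exactly when the product $G\times G$ has this purely topological property. Hence the answer to Question~\ref{q1} is positive whenever $G\times G$ is $\mathbb R$-factorizable. For two different factors, the following was left open.

\begin{question}[{\cite[Question~5]{RS}}]
\label{q2}
If the product of two topological groups is multiplicatively $\mathbb R$-factorizable, must at least one factor be an $\mathbb R$-factorizable group?
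\end{question}

We show that both answers are negative under the assumption $\covM=\mathfrak c$, which says that the real line is not the union of fewer than $\mathfrak c=2^\omega$ meager sets. This assumption follows from Martin's axiom (MA), and hence from CH, and it holds in the Cohen model.

\begin{theoremA}
\label{tA}
Assume $\covM=\mathfrak c$. Then there exist separable submetrizable zero-dimensional Boolean topological groups $G$ and $H$ such that
\begin{enumerate}
\item[\rm(1)] $G$ and $H$ are homeomorphic;
\item[\rm(2)] $G$ is $\mathbb R$-factorizable;
\item[\rm(3)] $H$ is not $\mathbb R$-factorizable.
\end{enumerate}
\end{theoremA}

Since $G$ is separable, it is pseudo-$\aleph_1$-compact. So it is not a weird group in the sense of \cite{RS}, and it is $m$-factorizable by \cite[Theorem~8.5.2]{AT}. Thus, $m$-factorizability need not be a topological property either.

\begin{theoremA}
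\label{tB}
Assume $\covM=\mathfrak c$. Then there exist separable topological groups $H^0$ and $H^1$, neither of which is $\mathbb R$-factorizable, such that the product $H^0\times H^1$ is multiplicatively $\mathbb R$-factorizable.
\end{theoremA}

Separable non-$\mathbb R$-factorizable groups were first found in \cite{RS13}, and non-$\mathbb R$-factorizable products of Lindel\"of groups were constructed in \cite{R,S}. Those examples are built from free groups; ours are built in a different way. In Section~\ref{s2} we define, in ZFC, a Boolean group and a nonadditive bijection $\varphi$ of it. To each family of combinatorial objects called combs we assign two group topologies between which $\varphi$ is a homeomorphism. The continuity of $\varphi^{-1}$ at different points is witnessed by different combs, and this prevents the second group from being $\mathbb R$-factorizable. In Section~\ref{s3} we choose the combs so that the first group is $\mathbb R$-factorizable. There we destroy unwanted continuous functions by adding common limit points to pairs of countable sets, an idea borrowed from the constructions of the Kunen line \cite{JKR} and of van Douwen's spaces \cite{vD}.

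Our last theorem goes in the positive direction and needs no additional axioms.

\begin{definition*}
A space $X$ has \emph{property} (L) if, for every continuous map $\pi$ from $X$ to a separable metrizable space and every open cover $\mathscr U$ of $X$, there is a countable $\mathscr U'\subset\mathscr U$ such that $\pi(X)\subset\bigcup_{U\in\mathscr U'}\overline{\pi(U)}$.
\end{definition*}

\begin{theoremA}
\label{tC}
For a weakly Lindel\"of topological group $G$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(1)] the space $G$ has property \textup{(L)};
\item[\rm(2)] $G\times K$ is $\mathbb R$-factorizable for every $\sigma$-compact group $K$;
\item[\rm(3)] $G\times K$ is $\mathbb R$-factorizable for every countable group $K$.
\end{enumerate}
If $w(G)<\mathfrak p$, then they are also equivalent to
\begin{enumerate}
\item[\rm(4)] $G$ is $\mathbb R$-factorizable.
\end{enumerate}
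\end{theoremA}

Theorem~\ref{tC} and the following consequence are proved in Section~\ref{s4}.

\begin{corollary*}
Under \textup{MA}, the least weight of a weakly Lindel\"of counterexample to Question~\ref{q1} is exactly $\mathfrak c$. For separable groups of weight $\omega_1$, the answer to Question~\ref{q1} is independent of \textup{ZFC}.
\end{corollary*}

Thus, a positive answer to Question~\ref{q1} cannot be proved in ZFC. We have not been able to remove the set-theoretic assumption from Theorem~\ref{tA}.

\begin{question}
Is there a counterexample to Question~\ref{q1} in ZFC?
\end{question}

\section{Preliminaries}
\label{s1}

All spaces and groups are Tychonoff, and $w(X)$ is the weight of $X$. A space is \emph{weakly Lindel\"of} if each of its open covers has a countable subfamily with dense union. All Lindel\"of spaces and all spaces of countable cellularity, in particular all separable spaces, are weakly Lindel\"of. Both this property and property (L) are clearly preserved by continuous surjections.

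A group $G$ is \emph{$\omega$-narrow} if countably many translates of any given neighborhood of the identity cover $G$. Weakly Lindel\"of groups are $\omega$-narrow, because if $CV$ is dense in $G$, then $CVV^{-1}=G$.

\begin{remark}
\label{r1.1}
By Guran's theorem \cite[Theorem~3.4.23]{AT}, an $\omega$-narrow group $G$ is a topological subgroup of a product of second-countable groups. Hence, given countably many neighborhoods of the identity in $G$, there is a continuous homomorphism $h$ of $G$ onto a second-countable group such that each of them contains the preimage under $h$ of a neighborhood of the identity.
\end{remark}

We use the following criterion of Xie and Lin.

\begin{proposition}[\cite{XL}]
\label{p1.1}
A topological group $G$ is $\mathbb R$-factorizable if and only if it is $\omega$-narrow and has the following property. For every continuous $f\colon G\to\mathbb R$ and every $\varepsilon>0$, there is a countable family $\mathscr V$ of neighborhoods of the identity such that, for each $x\in G$, some $V\in\mathscr V$ satisfies $|f(y)-f(x)|\le\varepsilon$ for all $y\in xV$.
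\end{proposition}

\begin{proof}
An $\mathbb R$-factorizable group is $\omega$-narrow \cite[Proposition~8.1.3]{AT}, and $\mathscr V$ is obtained by pulling back a countable base at the identity. Conversely, apply Remark~\ref{r1.1} to the union of the families $\mathscr V$ for $\varepsilon=1,\frac12,\frac13,\dots$. Then $f$ is continuous in the topology induced by $h$ and hence factors through $h$.
\end{proof}

We need two standard facts about cardinal characteristics. The second is due to Bell \cite{Bell}.

\begin{theorem}[{see \cite[Section~7]{Blass}}]
\label{t1.1}
Let $\mathscr D$ be a family of dense subsets of a nonempty partially ordered set $\mathbb P$. There is a filter on $\mathbb P$ meeting all members of $\mathscr D$ in each of the following cases:
\begin{enumerate}
\item[\rm(1)] $\mathbb P$ is countable and $|\mathscr D|<\covM$;
\item[\rm(2)] $\mathbb P$ is $\sigma$-centered and $|\mathscr D|<\mathfrak p$.
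\end{enumerate}
\end{theorem}

Recall that $\omega_1\le\mathfrak p\le\covM\le\mathfrak c$ and that MA implies $\mathfrak p=\mathfrak c$.

\section{Pairs of Homeomorphic Groups}
\label{s2}

\subsection{The Group $\Gamma$ and the Map $\varphi$}

Let $T$ be the set of nonempty finite binary sequences, which we call \emph{nodes}. The length of $t$ is $|t|$, and $t|j$ is the initial segment of length $j$ of a finite or infinite sequence $t$. The \emph{cone} of $u\in T$ is $[u]=\{t\in T:u\subset t\}$; it includes $u$. The \emph{branch} of $y\in2^\omega$ is $\{y|j:j\ge1\}$.

For $t\in T$, let $A_t$ be the vector space over $\mathbb Z_2$ with basis $e_{t,0},\dots,e_{t,|t|}$. We put
$$
A=\bigoplus_{t\in T}A_t,\qquad A^n=\operatorname{span}\{e_{t,j}:t\in T,\ n<j\le|t|\}\quad(n\in\omega).
$$
An element $g=(x,a)$ of the Boolean group $\mathbb Z_2^T\times A$ is regarded as a function on $T$ with values $g(t)=(x(t),a(t))\in\mathbb Z_2\times A_t$. The finitely supported elements form a countable subgroup $Q$. For $y\in2^\omega$, let $\hat y=(x,0)$, where $x$ is the characteristic function of the branch of $y$.

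Let $\Gamma$ be the subgroup generated by $Q$ and all $\hat y$. Every $g\in\Gamma$ has a unique representation
$$
g=q+\sum_{y\in\br(g)}\hat y,
$$
where $q\in Q$ and $\br(g)$ is a finite subset of $2^\omega$. For $Y\subset2^\omega$ and $n\in\omega$, we define the subgroups
\begin{align*}
\Gamma_Y&=\{g\in\Gamma:\br(g)\subset Y\},\\
B_n&=\{(x,a)\in\Gamma: a\in A^n\text{ and }x(t)=0\text{ whenever }|t|\le n\}.
\end{align*}
The elements of $B_n$ vanish at all nodes of length at most $n$.

For $x\in\mathbb Z_2^T$ and $t\in T$, let $\nu=\nu(x,t)$ be the largest $j\in\{1,\dots,|t|\}$ with $x(t|j)=0$, and let $\nu=0$ if there is no such $j$. Define an automorphism $\sigma_{x,t}$ of $A_t$ by
$$
\sigma_{x,t}(e_{t,j})=
\begin{cases}
e_{t,j}&\text{if }j<\nu,\\
e_{t,|t|}&\text{if }j=\nu,\\
e_{t,j-1}&\text{if }j>\nu.
\end{cases}
$$
This automorphism lowers the second index by at most one, whereas its inverse may lower it by any amount. The construction rests on this asymmetry. We set
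$$
\varphi(x,a)=(x,a'),\qquad\text{where } a'(t)=\sigma_{x,t}(a(t))\text{ for }t\in T.
$$

\begin{remark}
\label{r2.1}
The following properties are immediate from the definition.
\begin{enumerate}
\item[(a)] The map $\varphi$ preserves supports and maps each $\Gamma_Y$ bijectively onto itself.
\item[(b)] Two elements of $\Gamma$ agree at all nodes of length at most $N$ if and only if their images under $\varphi$ do.
\item[(c)] For $j\ge1$, the vector $\sigma_{x,t}(e_{t,j})$ depends only on the values $x(t|i)$ with $j\le i\le|t|$. Indeed, these values determine whether $j<\nu$, $j=\nu$, or $j>\nu$.
\end{enumerate}
\end{remark}

\subsection{Combs}

For $y\in2^\omega$ and $k\in\omega$, let $c_k(y)$ be the node of length $k+1$ obtained by appending $1-y(k)$ to $y|k$. The cones $[c_k(y)]$ partition the complement of the branch of $y$.

\begin{definition}
\label{d2.1}
A \emph{comb} is a system $p=\bigl(y,(h_k,w_k)_{k\in\omega}\bigr)$, where $y\in2^\omega$ and, for each $k$, $h_k$ is an integer greater than $k$ and $w_k$ is an element of $Q\cap B_k$ supported in $\{t\in[c_k(y)]:|t|<h_k\}$. We call $y$ the \emph{spine} of $p$. The finite set
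$$
D_k=\{t\in[c_k(y)]:|t|\le h_k\}
$$
is the $k$th \emph{tooth} of $p$.
\end{definition}

Note that $w_k$ vanishes at the longest nodes of $D_k$. To a comb $p$ we assign the subgroup $W(p)$ consisting of all $g=(x,a)\in\Gamma$ such that
\begin{enumerate}
\item[(i)] $a$ vanishes on the branch of $y$;
\item[(ii)] for each $k$, the restriction $g|D_k$ is either $0$ or $w_k|D_k$.
\end{enumerate}
The subgroup $W'(p)$ is defined in the same way, with $\varphi(w_k)$ in place of $w_k$.

By a \emph{family of combs} we always mean a family $P=\{p_y:y\in Y\}$, where $Y\subset2^\omega$ and $p_y$ has spine $y$. For finite $s\subset Y$ and $n\in\omega$, we put
$$
W_{s,n}=B_n\cap\bigcap_{y\in s}W(p_y),\qquad W'_{s,n}=B_n\cap\bigcap_{y\in s}W'(p_y).
$$
Let $G(P)$ be the group $\Gamma_Y$ with the subgroups $W_{s,n}\cap\Gamma_Y$ as a base at zero. Let $H(P)$ be the same group with the base formed by the $W'_{s,n}\cap\Gamma_Y$. Both groups are zero-dimensional, and they are submetrizable because $\bigcap_nB_n=\{0\}$.

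\begin{remark}
\label{r2.2}
Let $s\subset Y$ be finite, let $n\in\omega$, and let $z\in2^\omega$.
\begin{enumerate}
\item[(a)] If $z\notin s$, then, for all sufficiently large $\ell$, every $(x,a)\in\Gamma$ supported in $[z|\ell]$ with $a\in A^n$ belongs to $W_{s,n}\cap W'_{s,n}$. Indeed, for large $\ell>n$, this cone misses the branch of $y$ and the teeth of $p_y$ for all $y\in s$.
\item[(b)] Whether or not $z\in s$, the branch of $z$ has only finitely many nodes in the teeth of the combs $p_y$, $y\in s$. Hence a tail of $\hat z$ belongs to $W_{s,n}$, and so $\Gamma=Q+W_{s,n}$. In particular, $Q$ is dense in $G(P)$.
\end{enumerate}
\end{remark}

\begin{theorem}
\label{t2.1}
For every family $P$ of combs, $\varphi\colon G(P)\to H(P)$ is a homeomorphism.
\end{theorem}

\begin{proof}
Fix $g_0=(x_0,a_0)\in\Gamma_Y$ and a finite set $s$ with $\br(g_0)\subset s\subset Y$. Take any $n\ge1$ so large that the nodes $y|n$, $y\in s$, are distinct and $g_0$ agrees with $\sum_{y\in\br(g_0)}\hat y$ at all nodes of length at least $n$. Then $g_0$ vanishes on the $k$th tooth of $p_y$ for all $y\in s$ and $k\ge n$. Choose $N>n$ so that, for $y\in s$ and $k<n$, all nodes of the $k$th tooth of $p_y$ have length at most $N$. Since $s$ and $n$ can be arbitrarily large, it suffices to prove that
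\begin{align}
\varphi(g_0+W_{s,N+1})&\subset\varphi(g_0)+W'_{s,N},\label{e1}\\
\varphi^{-1}\bigl(\varphi(g_0)+W'_{s,N}\bigr)&\subset g_0+W_{s,n}.\label{e2}
\end{align}

First, we show that if $g=(x,a)\in\Gamma$ agrees with $g_0$ at all nodes of length at most $N$, then, for each $y\in s$,
\begin{equation}
g+g_0\in W(p_y)\iff\varphi(g)+\varphi(g_0)\in W'(p_y).\label{e3}
\end{equation}
Both sums vanish at the nodes of length at most $N$, and hence on the teeth $D_k$ of $p_y$ with $k<n$. If $|t|>N$, then $a_0(t)=0$, and $a(t)=0$ if and only if $\sigma_{x,t}(a(t))=0$. So condition (i) holds for one sum if and only if it holds for the other.

Now let $k\ge n$ and write $w_k=(x_k,a_k)$. On $D_k$ the two sums are equal to $g$ and $\varphi(g)$, and $g|D_k=0$ if and only if $\varphi(g)|D_k=0$. Each of the equalities
$$
g|D_k=w_k|D_k,\qquad\varphi(g)|D_k=\varphi(w_k)|D_k
$$
implies that $x=x_k$ on $D_k$. In that case, since $a_k\in A^k$, Remark~\ref{r2.1}(c) gives $\sigma_{x,t}(a_k(t))=\sigma_{x_k,t}(a_k(t))$ for $t\in D_k$. As $\sigma_{x,t}$ is injective, the two equalities are equivalent. This proves \eqref{e3}.

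To prove \eqref{e1}, let $g=(x,a)\in g_0+W_{s,N+1}$. The elements $\varphi(g)$ and $\varphi(g_0)$ agree at the nodes of length at most $N$. At any longer node $t$ we have $a_0(t)=0$ and $a(t)\in A^{N+1}$, whence $\sigma_{x,t}(a(t))\in A^N$. Thus, $\varphi(g)+\varphi(g_0)\in B_N$, and \eqref{e1} follows from \eqref{e3}.

To prove \eqref{e2}, let $g=(x,a)$ and $\varphi(g)\in\varphi(g_0)+W'_{s,N}$. Then $g$ and $g_0$ agree at the nodes of length at most $N$, and $g+g_0\in W(p_y)$ for $y\in s$ by \eqref{e3}. It remains to check that $a(t)\in A^n$ whenever $|t|>N$.

If $t$ is on the branch of some $y\in s$, then $a(t)=0$. If $t$ is in the $k$th tooth of $p_y$ for some $y\in s$, then $k\ge n$ and $a(t)\in A^k\subset A^n$ by (ii). Suppose that neither case occurs. We claim that $\nu(x,t)\ge N$.
\begin{itemize}
\item If $t|N\ne y|N$ for all $y\in s$, then $x(t|N)=x_0(t|N)=0$.
\item If $t|N=y|N$ for some $y\in s$, then $t\in[c_k(y)]$ for some $k\ge N$, and $|t|>h_k$. The node $t|h_k$ belongs to the tooth $D_k$ of $p_y$, and both $g_0$ and $w_k$ vanish at it. Hence $x(t|h_k)=0$ by (ii), and $h_k>N$.
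\end{itemize}
The claim follows. Therefore, $\sigma_{x,t}$ fixes the vectors $e_{t,j}$ with $j\le n$ and permutes the other basis vectors. Since $\sigma_{x,t}(a(t))\in A^N\subset A^n$, we obtain $a(t)\in A^n$.
\end{proof}

For $\iota\in\{0,1\}$, let $G^\iota(P)$ and $H^\iota(P)$ be the subgroups of $G(P)$ and $H(P)$ formed by the elements supported in the cone $\{t\in T:t(0)=\iota\}$. Every tooth lies in one of these two cones, so restriction to either cone maps each of $B_n$, $W(p)$, and $W'(p)$ into itself. Hence there are topological isomorphisms
\begin{equation}
G(P)\cong G^0(P)\times G^1(P),\qquad H(P)\cong H^0(P)\times H^1(P).\label{e4}
\end{equation}
Since $\varphi$ preserves supports, it maps $G^\iota(P)$ homeomorphically onto $H^\iota(P)$.

\begin{theorem}
\label{t2.2}
If $y(0)=\iota$ for uncountably many $y\in Y$, then neither $H^\iota(P)$ nor $H(P)$ is $\mathbb R$-factorizable.
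\end{theorem}

\begin{proof}
By Theorem~\ref{t2.1}, the set $O=\varphi(B_0\cap G^\iota(P))$ is clopen in $H^\iota(P)$. Suppose that $H^\iota(P)$ is $\mathbb R$-factorizable. Applying Proposition~\ref{p1.1} to the characteristic function of $O$, we find countably many pairs $(s,n)$ such that each $g\in O$ satisfies
$$
(g+W'_{s,n})\cap H^\iota(P)\subset O
$$
for one of them. Choose $y\in Y$ with $y(0)=\iota$ that belongs to none of these sets $s$. We have $\hat y=\varphi(\hat y)\in O$; let $(s,n)$ be a pair serving $\hat y$.

Let $t=y|m$, where $m$ is so large that $(0,e_{t,m})\in W'_{s,n}$; this is possible by Remark~\ref{r2.2}(a). Writing $\hat y=(x,0)$, we have $\nu(x,t)=0$. Hence
$$
\varphi(x,e_{t,0})=(x,e_{t,m})=\hat y+(0,e_{t,m})\in O.
$$
But $(x,e_{t,0})\notin B_0$, which is a contradiction.

The assertion about $H(P)$ follows from \eqref{e4}, because quotients of $\mathbb R$-factorizable groups are $\mathbb R$-factorizable \cite[Theorem~8.4.2]{AT}.
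\end{proof}

\section{An $\mathbb R$-Factorizable Group of the Form $G(P)$}
\label{s3}

\begin{theorem}
\label{t3.1}
Assume $\covM=\mathfrak c$. Then there is a family of combs $P=\{p_y:y\in Y\}$ such that $G(P)$ is $\mathbb R$-factorizable and both sets $\{y\in Y:y(0)=\iota\}$, $\iota\in\{0,1\}$, are uncountable.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{tA} and~\ref{tB}]
Let $P$ be as in Theorem~\ref{t3.1}. By Theorems~\ref{t2.1} and~\ref{t2.2} and Remark~\ref{r2.2}(b), the groups $G(P)$ and $H(P)$ have the properties listed in Theorem~\ref{tA}.

By \eqref{e4}, the group $G^0(P)\times G^1(P)$ is $\mathbb R$-factorizable. A product of two groups which is $\mathbb R$-factorizable as a group is multiplicatively $\mathbb R$-factorizable \cite[Corollary~2(2)]{R}. The latter property is preserved when the factors are replaced by homeomorphic spaces, so $H^0(P)\times H^1(P)$ has it. By Theorem~\ref{t2.2}, neither factor is $\mathbb R$-factorizable.
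\end{proof}

The proof of Theorem~\ref{t3.1} uses two lemmas. Given a family of combs $P=\{p_y:y\in Y\}$ and sets $S\subset Y$ and $Z\subset Q$, we put
$$
\cl_SZ=\{g\in\Gamma:(g+W_{s,n})\cap Z\ne\varnothing\text{ for all finite }s\subset S\text{ and all }n\}.
$$
This set depends only on the combs with spines in $S$, and it decreases as $S$ increases. The closure of $Z$ in $G(P)$ is $\Gamma_Y\cap\cl_YZ$. In expressions such as $Y\setminus\bar y$, a tuple $\bar y=(y_1,\dots,y_r)$ stands for the set of its entries.

\begin{definition}
A \emph{promise} for $P$ is a pair $(g,Z)$ with $Z\subset Q$ and $g\in\Gamma_Y\cap\cl_YZ$.

A \emph{task} is a quadruple $(g_*,E,Z_0,Z_1)$, where $g_*\in\Gamma$, $Z_0,Z_1\subset Q$, and $E$ is a nonempty countable subset of some $(2^\omega)^r$, $r\ge1$, such that
\begin{enumerate}
\item[(a)] $E$ has no isolated points;
\item[(b)] the entries of each tuple in $E$ are distinct, and different tuples in $E$ have no common entries.
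\end{enumerate}
For $\bar y\in(2^\omega)^r$, we write $g(\bar y)=g_*+\hat y_1+\dots+\hat y_r$. The task is \emph{active} for $P$ if $g_*\in\Gamma_Y$, $E\subset Y^r$, and
$$
g(\bar y)\in\cl_{Y\setminus\bar y}Z_0\cap\cl_{Y\setminus\bar y}Z_1\quad\text{for all }\bar y\in E.
$$
\end{definition}

For an active task, the point $g(\bar y)$ can be separated from $Z_0$ or $Z_1$ only by using the combs $p_{y_1},\dots,p_{y_r}$. The next lemma adds a point of the same form which cannot be separated from either set.

\begin{lemma}
\label{l3.1}
Let $P=\{p_y:y\in Y\}$ be a family of combs, let $\mathscr P$ be a set of promises for $P$, and let $(g_*,E,Z_0,Z_1)$ be an active task. Suppose that $|Y|,|\mathscr P|<\covM$. Then one can add to $P$ combs with distinct spines $z_1,\dots,z_r\notin Y$ so that $\bar z\in\overline E$ and all members of
$$
\mathscr P\cup\{(g(\bar z),Z_0),(g(\bar z),Z_1)\}
$$
are promises for the enlarged family.
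\end{lemma}

\begin{proof}
We approximate the new combs $p_1,\dots,p_r$ by finite pieces. A \emph{condition} $\rho$ of \emph{length} $m\ge1$ consists of
\begin{itemize}
\item distinct nodes $u_1,\dots,u_r$ of length $m$ for which the set
$$
E_\rho=\{\bar y\in E:y_i|m=u_i\text{ for }1\le i\le r\}
$$
is nonempty;
\item pairs $(h_{i,k},w_{i,k})$, where $1\le i\le r$ and $k<m$, satisfying the requirements of Definition~\ref{d2.1} for a comb whose spine extends $u_i$.
\end{itemize}
The \emph{height} of $\rho$ is $\max_{i,k}h_{i,k}$; it is at least $m$. Ordered by end extension, the conditions form a nonempty countable partially ordered set. Each $E_\rho$ is infinite, so it contains tuples disjoint from any prescribed finite set.

If $\rho$ has length $m$, $\bar y\in E_\rho$, and $m'>m$, then $\rho[\bar y,m']$ denotes the following extension of $\rho$. Its nodes are $y_i|m'$, and its pairs with indices $(i,k)$, $m\le k<m'$, are copied from $p_{y_i}$.

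\smallskip
\noindent\emph{Claim. Let $\rho$ have length $m$ and height $N_0$, let $\bar y\in E_\rho$, and let $d\in W_{\bar y,N_0}$ satisfy $\br(d)\cap\bar y=\varnothing$. If $m'$ is sufficiently large, then $d\in\bigcap_iW(p_i)$ for any combs $p_1,\dots,p_r$ extending $\rho[\bar y,m']$.}
\smallskip

Indeed, take $m'>m$ so large that $d$ vanishes on all the cones $[y_i|m']$. Each node on the branch of the spine of $p_i$ lies on the branch of $y_i$ or in $[y_i|m']$, so (i) holds. On the teeth of $p_i$ with $k<m$, the element $d$ vanishes because $d\in B_{N_0}$. For $m\le k<m'$, condition (ii) holds because $d\in W(p_{y_i})$. The remaining teeth lie in $[y_i|m']$. The claim is proved.

We now describe three kinds of dense sets of conditions.

\smallskip
\noindent\emph{1. New spines.} For $y\in Y$ and $n\in\omega$, the conditions of length greater than $n$ in which no $u_i$ is an initial segment of $y$ form a dense set. To extend $\rho$ to such a condition, take $\bar y\in E_\rho$ not containing $y$ and pass to $\rho[\bar y,m']$ with large $m'$.

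\smallskip
\noindent\emph{2. Old promises.} Fix $(g,Z)\in\mathscr P$, a finite $s\subset Y$, and $n\in\omega$. Consider the conditions such that any combs $p_1,\dots,p_r$ extending them satisfy
\begin{equation}
\Bigl(g+\Bigl(W_{s,n}\cap\bigcap_iW(p_i)\Bigr)\Bigr)\cap Z\ne\varnothing.\label{e5}
\end{equation}
To see that they form a dense set, let $\rho$ have height $N_0$ and choose $\bar y\in E_\rho$ disjoint from $\br(g)$. Since $g\in\cl_YZ$, there is a $q\in Z$ with $q+g\in W_{s\cup\bar y,\max\{n,N_0\}}$. It remains to apply the claim to $d=q+g$.

\smallskip
\noindent\emph{3. New promises.} Fix $Z\in\{Z_0,Z_1\}$, a finite $s\subset Y$, and $n\in\omega$. Consider the conditions such that any combs $p_1,\dots,p_r$ extending them satisfy \eqref{e5} with $g=g(\bar z)$, where $z_i$ is the spine of $p_i$. We show that they also form a dense set.

Let $\rho$ have length $m$, nodes $u_i$, and height $N_0$. Choose $\bar y\in E_\rho$ disjoint from $s\cup\br(g_*)$. Take $\ell>\max\{n,N_0\}$ so large that $g_*$ vanishes on each cone $[y_i|\ell]$ and the conclusion of Remark~\ref{r2.2}(a) holds for these cones. Since $\bar y$ is not isolated in $E$, there is a $\bar y'\in E\setminus\{\bar y\}$ with $y'_i|\ell=y_i|\ell$ for all $i$. Then $\bar y'\in E_\rho$, and $\bar y'$ is disjoint from $\bar y\cup\br(g_*)$. Let $k_i\ge\ell$ be the least $k$ with $y_i(k)\ne y'_i(k)$, and put
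$$
C_i=[c_{k_i}(y'_i)]=[y_i|(k_i+1)],\qquad N=\max_ik_i.
$$
The task is active and $s\cup\bar y'\subset Y\setminus\bar y$. Hence there is a $q\in Z$ such that
$$
d=q+g(\bar y)\in W_{s\cup\bar y',N}.
$$
The claim applies to $\rho$, $\bar y'$, and $d$. Take $m'>N$ as in the claim.

We modify $\rho[\bar y',m']$ by changing one pair for each $i$. Let $w_{i,k_i}$ be equal to $q$ on $C_i$ and to zero elsewhere. Let $h_{i,k_i}$ exceed $k_i$ and the lengths of all nodes in the support of $q$. On $C_i$ the second components of $q$ and $d$ coincide, and $d\in B_N$. So $w_{i,k_i}\in B_{k_i}$, and we obtain a condition $\rho'$. It extends $\rho$, because $k_i>m$.

Let $p_1,\dots,p_r$ be combs extending $\rho'$, with spines $z_1,\dots,z_r$. We have
$$
q+g(\bar z)=d+v,\qquad\text{where }v=\sum_i(\hat y_i+\hat z_i).
$$
The element $\hat y_i+\hat z_i$ is supported in $[y_i|\ell]$ and has zero second component. Therefore, $v\in W_{s,n}$, and so $d+v\in W_{s,n}$.

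It remains to check that $d+v\in W(p_i)$. By the claim, $d$ satisfies (i) for $p_i$ and satisfies (ii) for all $k\ne k_i$, since these requirements do not involve the modified pair. Adding $v$ does not affect (i). Moreover, $v$ vanishes on every tooth of $p_i$ with $k\ne k_i$. For $k<m$ this holds because $N_0<\ell$. For $k\ge m$ the tooth lies in $[u_i]$, where $v$ coincides with $\hat y_i+\hat z_i$, and the only tooth met by the branch of $y_i$ or $z_i$ is the $k_i$th. Finally, $g(\bar z)$ vanishes on $C_i$, so on the $k_i$th tooth we have $d+v=q=w_{i,k_i}$. Thus, $\rho'$ is as required.

\smallskip
We have described fewer than $\covM$ dense sets. By Theorem~\ref{t1.1}, some filter meets them all. Its union determines combs $p_1,\dots,p_r$ with the desired properties. In particular, $\bar z\in\overline E$, because $E_\rho\ne\varnothing$ for each $\rho$ in the filter.
\end{proof}

The second lemma will be used to obtain an active task from a function that does not factor.

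\begin{lemma}
\label{l3.2}
Let $P=\{p_y:y\in Y\}$ be a family of combs, and let $Z\subset Q$. Then there is a family $\mathscr S$ of countable subsets of $Y$ such that
\begin{enumerate}
\item[\rm(1)] each countable subset of $Y$ is contained in a member of $\mathscr S$;
\item[\rm(2)] $\mathscr S$ is closed under unions of increasing sequences;
\item[\rm(3)] if $S\in\mathscr S$, $g\in\Gamma_Y\cap\cl_SZ$, and $F=\br(g)\setminus S$, then $g\in\cl_{Y\setminus F}Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g_*\in\Gamma_Y$, $r\ge0$, and finite $s\subset Y$, let
$$
O(g_*,r,s)=\{\bar y\in(2^\omega\setminus s)^r:g_*+\hat y_1+\dots+\hat y_r\notin\cl_sZ\}.
$$
This set is open in $(2^\omega)^r$. Indeed, if $y\notin s$ and $n\in\omega$, then $\hat y+\hat z\in W_{s,n}$ for all $z$ sufficiently close to $y$, by Remark~\ref{r2.2}(a). Since $(2^\omega)^r$ is second-countable, there is a countable set $R(g_*,r)\subset Y$ such that the sets $O(g_*,r,s)$ with $s\subset R(g_*,r)$ have the same union as those with $s\subset Y$.

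Let $\mathscr S$ consist of the countable sets $S\subset Y$ that contain $R(g_*,r)$ for all $g_*\in\Gamma_S$ and all $r$. The group $\Gamma_S$ is countable for countable $S$, and each of its elements involves only finitely many branches. This gives (1) and (2).

To prove (3), write $F=\{y_1,\dots,y_r\}$ and $g=g_*+\hat y_1+\dots+\hat y_r$, where $g_*\in\Gamma_S$. If $g\notin\cl_{Y\setminus F}Z$, then $\bar y\in O(g_*,r,s)$ for some finite $s\subset Y$. Hence the same holds for some finite $s\subset S$, and so $g\notin\cl_SZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3.1}]
There are $\mathfrak c$ tasks. We list them in a sequence of length $\mathfrak c$ in which each task occurs cofinally often. We construct increasing families of combs $P_\xi$, with sets of spines $Y_\xi$, and increasing sets $\mathscr P_\xi$ of promises for $P_\xi$, where $\xi\le\mathfrak c$.

Let $Y_0$ be a countable dense subset of $2^\omega$. For the combs in $P_0$ we take $h_k=k+1$ and $w_k=0$, and we put $\mathscr P_0=\varnothing$. If the $\xi$th task is active for $P_\xi$, then we obtain $P_{\xi+1}$ by Lemma~\ref{l3.1} and add the two new promises to $\mathscr P_\xi$. Otherwise we change nothing. The lemma applies, because $|Y_\xi|$ and $|\mathscr P_\xi|$ are at most $|\xi|+\omega<\covM$. At limit stages we take unions. Promises survive at these stages, since each $W_{s,n}$ involves only finitely many combs.

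Let $P=P_{\mathfrak c}$, $Y=Y_{\mathfrak c}$, and $G=G(P)$. For $\iota\in\{0,1\}$, the task $(0,\{y\in Y_0:y(0)=\iota\},Q,Q)$ is active at every stage by Remark~\ref{r2.2}(b). Each of its occurrences adds a spine beginning with $\iota$, so there are uncountably many such spines.

A task involves only countably many spines, and $\operatorname{cf}\mathfrak c>\omega$. Hence a task that is active for $P$ is active for $P_\xi$ for all sufficiently large $\xi$, and it has been treated at some stage. Thus:
\begin{enumerate}
\item[$(*)$] if $(g_*,E,Z_0,Z_1)$ is active for $P$, then the closures of $Z_0$ and $Z_1$ in $G$ intersect.
\end{enumerate}

Let $f\colon G\to\mathbb R$ be continuous. Fix rationals $\lambda<\mu$ and put
$$
Z_0=\{q\in Q:f(q)<\lambda\},\qquad Z_1=\{q\in Q:f(q)>\mu\}.
$$
These sets have disjoint closures in $G$. We claim that there is a countable $S\subset Y$ such that
\begin{equation}
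g\notin\cl_SZ_1\quad\text{whenever } g\in G\text{ and }f(g)<\lambda.\label{e6}
\end{equation}

Suppose not, and let $\mathscr S$ be given by Lemma~\ref{l3.2} for $Z_1$. By recursion on $\alpha<\omega_1$, choose an increasing chain of sets $S_\alpha\in\mathscr S$, continuous at limit ordinals, and points $g_\alpha\in G$ such that
$$
f(g_\alpha)<\lambda,\qquad g_\alpha\in\cl_{S_\alpha}Z_1,\qquad\br(g_\alpha)\subset S_{\alpha+1}.
$$
The sets $F_\alpha=\br(g_\alpha)\setminus S_\alpha$ are pairwise disjoint. By Lemma~\ref{l3.2}(3), we have $g_\alpha\in\cl_{Y\setminus F_\alpha}Z_1$. Since $g_\alpha$ is not in the closure of $Z_1$ in $G$, the set $F_\alpha$ is nonempty. Since $Q$ is dense, we also have $g_\alpha\in\cl_YZ_0\subset\cl_{Y\setminus F_\alpha}Z_0$.

The element $g_\alpha+\sum_{y\in F_\alpha}\hat y$ belongs to $\Gamma_{S_\alpha}$. For limit $\alpha$, it therefore belongs to the countable group $\Gamma_{S_\beta}$ for some $\beta<\alpha$. By Fodor's lemma, there are uncountably many $\alpha$ for which this element has the same value $g_*$ and $F_\alpha$ has the same size $r$. Enumerating each of these $F_\alpha$, we obtain an uncountable subset of $(2^\omega)^r$. It contains a nonempty countable set $E$ without isolated points. The task $(g_*,E,Z_0,Z_1)$ is active for $P$, which contradicts $(*)$. This proves the claim.

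Now take one countable $S\subset Y$ for which \eqref{e6} holds for all rationals $\lambda<\mu$, both for $f$ and for $-f$. Let $G_S$ be the group $\Gamma_Y$ with the base at zero formed by the $W_{s,n}\cap\Gamma_Y$, where $s\subset S$. It is Hausdorff, first-countable, and separable, and hence second-countable. The identity map $G\to G_S$ is a continuous homomorphism.

If $f(g)<\lambda<\mu$, then by \eqref{e6} some open neighborhood of $g$ in $G_S$ misses $Z_1$. This neighborhood is open in $G$ and $Q$ is dense in $G$, so $f\le\mu$ on it. Thus, $f$ is upper semicontinuous on $G_S$. The same holds for $-f$, and so $f$ is continuous on $G_S$. Therefore, $G$ is $\mathbb R$-factorizable.
\end{proof}

\section{Weakly Lindel\"of $\mathbb R$-Factorizable Groups}
\label{s4}

In this section we prove Theorem~\ref{tC}. The first proposition adapts the usual way of factoring functions on weakly Lindel\"of groups through groups of countable pseudocharacter (see \cite[Chapter~8]{AT}).

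\begin{proposition}
\label{p4.1}
Every weakly Lindel\"of group $G$ with property \textup{(L)} is $\mathbb R$-factorizable.
\end{proposition}

\begin{proof}
We verify the criterion of Proposition~\ref{p1.1}. Let $f\colon G\to\mathbb R$ be continuous, and let $\varepsilon>0$. For each $x\in G$, choose an open neighborhood $V_x$ of the identity such that $|f-f(x)|\le\varepsilon$ on $xV_x^2$. There is a countable $C\subset G$ for which $\bigcup_{c\in C}cV_c$ is dense. Let $h$ be the homomorphism given by Remark~\ref{r1.1} for the neighborhoods $V_c$, $c\in C$.

We claim that if $h(y)\in\overline{h(xV_x)}$, then $|f-f(x)|\le3\varepsilon$ on $yV_x$. By continuity, it suffices to consider a point $u\in yV_x\cap cV_c$, where $c\in C$. We have $h(u)\in\overline{h(xV_x^2)}$. By the choice of $h$, there is a point $u'\in uV_c\cap xV_x^2$. Both $u$ and $u'$ lie in $cV_c^2$, and so
$$
|f(u)-f(x)|\le|f(u)-f(u')|+|f(u')-f(x)|\le3\varepsilon.
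$$

By property (L), countably many of the sets $\overline{h(xV_x)}$ cover $h(G)$. The corresponding neighborhoods $V_x$ form the family required in Proposition~\ref{p1.1}, with $6\varepsilon$ in place of $\varepsilon$.
\end{proof}

\begin{proposition}
\label{p4.2}
If $X$ is a weakly Lindel\"of space with property \textup{(L)} and $K$ is a $\sigma$-compact space, then $X\times K$ is weakly Lindel\"of and has property \textup{(L)}.
\end{proposition}

\begin{proof}
Both properties pass from countably many subspaces to their union, so we may assume that $K$ is compact. Let $\mathscr U$ be an open cover of $X\times K$. For each $x\in X$, choose an open set $O_x\ni x$ and a finite cover $\mathscr F_x$ of $K$ such that every $O_x\times F$, $F\in\mathscr F_x$, lies in a member of $\mathscr U$. Countably many of the $O_x$ have dense union in $X$. Hence countably many members of $\mathscr U$ have dense union in $X\times K$.

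Let $\pi$ be a continuous map from $X\times K$ to a separable metric space $M$. The formula $\pi^*(x)=\pi(x,\cdot)$ defines a continuous map from $X$ to the space $C(K,M)$ with the uniform metric. Its image is a weakly Lindel\"of metric space and hence is separable. By (L), countably many of the sets $\overline{\pi^*(O_x)}$ cover $\pi^*(X)$. If $\pi^*(y)\in\overline{\pi^*(O_x)}$ and $k\in F\in\mathscr F_x$, then $\pi(y,k)\in\overline{\pi(O_x\times F)}$. This proves (L) for $X\times K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tC}]
The implication $(1)\Rightarrow(2)$ follows from Propositions~\ref{p4.1} and~\ref{p4.2}, and $(2)\Rightarrow(3)\Rightarrow(4)$ are trivial.

For the two remaining implications, fix an open cover $\mathscr U$ of $G$ and a continuous map $\pi$ from $G$ to a separable metrizable space $M$. Call a set $E\subset G$ \emph{small} if $\pi(E)$ is covered by finitely many of the sets $\overline{\pi(U)}$, $U\in\mathscr U$. It suffices to show that $G$ is a countable union of small sets.

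Let $\mathscr O$ be a countable base of $M$. For $O\in\mathscr O$, choose a continuous function $\psi_O\colon M\to[0,1]$ whose cozero set is $O$. Put $I=\mathscr O\times\omega$ and $f_i=k\cdot(\psi_O\circ\pi)$ for $i=(O,k)\in I$. For $U\in\mathscr U$, let $I_U$ be the set of those $i$ for which $f_i$ is not identically zero on $U$. We have:
\begin{enumerate}
\item[$(**)$] if $E$ is not small and $\mathscr F\subset\mathscr U$ is finite, then there is an $x\in E$ for which the set $\{f_i(x):i\notin\bigcup_{U\in\mathscr F}I_U\}$ is unbounded.
\end{enumerate}
Indeed, there are $x\in E$ and $O\in\mathscr O$ such that $\pi(x)\in O$ and $O$ misses $\pi(U)$ for all $U\in\mathscr F$. The indices $(O,k)$, $k\in\omega$, witness $(**)$.

Let us prove $(3)\Rightarrow(1)$. Let $K$ be the countable group of finite subsets of $I$ under symmetric difference. As a base at zero we take the subgroups $K_J=\{a\in K:a\cap J=\varnothing\}$, where $J$ is the union of a finite set and finitely many of the sets $I_U$. This group topology is Hausdorff. The function
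$$
f\colon G\times K\to\mathbb R,\qquad f(x,a)=\sum_{i\in a}f_i(x),
$$
is continuous, because on each open set $U\times(a+K_{I_U})$ it does not depend on the second argument. It vanishes on $G\times\{\varnothing\}$. Applying Proposition~\ref{p1.1} at the points of $G\times\{\varnothing\}$, we obtain basic subgroups $K_{J_n}$, $n\in\omega$, such that the sets
$$
E_n=\{x\in G:f_i(x)\le1\text{ for all }i\notin J_n\}
$$
cover $G$. Each $E_n$ is small by $(**)$.

Finally, we prove $(4)\Rightarrow(1)$ for $w(G)<\mathfrak p$. Passing to a subcover, we may assume that $|\mathscr U|<\mathfrak p$. Fix a base $\mathscr V$ of symmetric neighborhoods of the identity with $|\mathscr V|<\mathfrak p$. For $V\in\mathscr V$, choose a countable set $C_V$ with $C_VV=G$. The family $\mathscr E=\{cV:V\in\mathscr V,\ c\in C_V\}$ has cardinality less than $\mathfrak p$.

We use Solovay's almost disjoint forcing. Its conditions are pairs $(a,\mathscr F)$ of finite sets $a\subset I$ and $\mathscr F\subset\mathscr U$. A pair $(a',\mathscr F')$ extends $(a,\mathscr F)$ if $a\subset a'$, $\mathscr F\subset\mathscr F'$, and $a'\setminus a$ misses $I_U$ for all $U\in\mathscr F$. This order is $\sigma$-centered. For each $U\in\mathscr U$, the conditions with $U\in\mathscr F$ form a dense set. By $(**)$, for each nonsmall $E\in\mathscr E$ and each $m\in\omega$, so do the conditions such that $f_i(x)>m$ for some $i\in a$ and $x\in E$.

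Take a filter meeting all these dense sets (Theorem~\ref{t1.1}), and let $J$ be the union of the first components of its members. Then $J\cap I_U$ is finite for every $U\in\mathscr U$, so the function $f=\sum_{i\in J}f_i$ is well defined and continuous on $G$. It is unbounded on every nonsmall member of $\mathscr E$.

By Proposition~\ref{p1.1}, there are $V_n\in\mathscr V$, $n\in\omega$, such that, for each $x\in G$, the function $f$ is bounded on some $xV_n^2$. Choose $c\in C_{V_n}$ with $x\in cV_n$. Then $cV_n\subset xV_n^2$, and hence $cV_n$ is small. Thus, the small members of the countable family $\{cV_n:n\in\omega,\ c\in C_{V_n}\}$ cover $G$.
\end{proof}

\begin{corollary}
\label{c4.1}
Let $G$ be a weakly Lindel\"of $\mathbb R$-factorizable group with $w(G)<\mathfrak p$. Then every topological group which is a continuous image of the space $G$ is $\mathbb R$-factorizable.
\end{corollary}

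\begin{proof}
By Theorem~\ref{tC}, $G$ has property (L). Hence its continuous images are weakly Lindel\"of and have property (L), and Proposition~\ref{p4.1} applies.
\end{proof}

\begin{corollary}
Under \textup{MA}, the least weight of a weakly Lindel\"of $\mathbb R$-factorizable group homeomorphic to a non-$\mathbb R$-factorizable group is $\mathfrak c$. The existence of a separable such group of weight $\omega_1$ is independent of \textup{ZFC}.
\end{corollary}

\begin{proof}
Under MA we have $\mathfrak p=\covM=\mathfrak c$. The group $G$ in Theorem~\ref{tA} is separable, so $w(G)\le\mathfrak c$, and Corollary~\ref{c4.1} excludes all weights less than $\mathfrak c$. Therefore, a separable example of weight $\omega_1$ exists under CH and does not exist under $\mathrm{MA}+\lnot\mathrm{CH}$.
\end{proof}

\end{document}
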